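\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Infinite antichains in Coxeter groups from three roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, type-independent proof of Hultman's theorem that, among
the infinite Coxeter groups of finite rank, the affine ones are exactly
those whose weak order has no infinite antichain.
\end{abstract}

\maketitle

\section{Introduction}
Which Coxeter groups have infinitely many elements that are pairwise
incomparable in the weak order? Bj\"orner and Brenti posed this question
in \cite[Exercise 3.11]{BB}, and Hultman \cite{hultman} answered it. To
state the answer, call an infinite Coxeter group {\em affine} if each of
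its irreducible components is either finite or an affine Weyl group.

\begin{theorem}[Hultman]\label{th:main}
Let $W$ be an infinite Coxeter group of finite rank. Then $W$ has an
infinite antichain in the weak order precisely when $W$ is not affine.
\end{theorem}

The difficulty is to produce the antichains. For irreducible groups with
an infinite proper parabolic subgroup, Hultman obtains them from a
theorem of Deodhar. For the rest, he appeals to Lann\'er's classification
of the compact hyperbolic groups and studies reduced words in six cases.
The last case requires a computer calculation in a finite automaton. He
asks for a type-independent argument and suggests that the bilinear form
of the geometric representation might provide one.

We give such an argument. Besides textbook properties of roots, it uses
only the Perron--Frobenius theorem. It shows that every irreducible group
which is neither finite nor affine has a reflection $r$ and simple
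reflections $s,t$ such that $\{(rs)^kt\mid k\in\Z\}$ is an infinite
antichain.

The closest later work that we know of concerns triples of walls in these
groups. Caprace and R\'emy \cite{CR} found three pairwise disjoint
half-spaces in the Coxeter complex. Reflection subgroups isomorphic to
the universal Coxeter group of rank $3$ were constructed by Viswanath
\cite{viswanath} in the simply laced case, starting from an affine
subdiagram. They were obtained in general by Edgar \cite{edgar} and by
Dyer, Hohlweg and Ripoll \cite[Proposition 6.4]{DHR}, through the theory
of the imaginary cone. One could deduce the existence of infinite
antichains from these general results, but the difficulty would then sit
in their proofs. We use none of them. The three roots that we need are
found directly, by minimising height over an orbit of a finite dihedral
group.

Section \ref{se:prel} lists the standard facts on which we rely. Section
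\ref{se:affine} treats the affine groups, essentially by Hultman's own
argument, and is included for completeness. The new proof is in Section
\ref{se:indef}.

\begin{remark}
Several ingredients of Section \ref{se:indef} have precedents. Antichains
of the shape $\{w^ku\}$ occur in \cite{hultman}, as do antichains made by
appending one generator to elements of a subgroup. Passing to a root of
least height in an orbit, and the positivity of the orbit of such a root,
are standard devices; see \cite[Section 6]{viswanath}. The vector
$\delta$ in Lemma \ref{le:unbounded} is the one familiar from Vinberg's
description of matrices of indefinite type \cite[Theorem 4.3]{kac}.
\end{remark}

\section{Preliminaries}\label{se:prel}
Let $(W,S)$ be a Coxeter system with $S$ finite. Write $\ell$ for its
length function and $m(s,t)$ for the order of $st$. Generators $s$ and
$t$ are {\em neighbours} if $m(s,t)\geq 3$, and $W$ is {\em irreducible}
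if the resulting graph on $S$ is connected.

\begin{definition}
For $v,w\in W$, write $v\leq_R w$ if $\ell(w)=\ell(v)+\ell(v^{-1}w)$.
This relation is the {\em weak order}.
\end{definition}

Let $V$ be the real vector space with basis $\{\alpha_s\mid s\in S\}$ and
symmetric bilinear form
\[
(\alpha_s\mid\alpha_t)=-\cos\frac{\pi}{m(s,t)},
\]
read as $-1$ when $m(s,t)=\infty$. For $s\neq t$ this number is at most
$0$, and it is negative exactly when $s$ and $t$ are neighbours. For
$\beta\in V$ with $(\beta\mid\beta)=1$, put
\[
r_\beta(x)=x-2(x\mid\beta)\beta .
\]
Letting $s$ act as $r_{\alpha_s}$ gives a faithful action of $W$ on $V$
which preserves the form.

The {\em roots} are the vectors $w\alpha_s$. Every root $\beta$ satisfies
$(\beta\mid\beta)=1$ and $r_\beta\in W$. Its coordinates are either all
nonnegative or all nonpositive, and accordingly we write $\beta\in\Phi^+$
or $\beta\in\Phi^-$. The {\em height} $\hgt(x)$ of a vector is the sum of
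its coordinates, so a root lies in $\Phi^+$ if and only if its height is
positive. The {\em inversion set} of $w\in W$ is
\[
N(w)=\{\beta\in\Phi^+\mid w^{-1}\beta\in\Phi^-\}.
\]
We need the following facts.
\begin{itemize}
\item[(a)] $|N(w)|=\ell(w)$, and $N(s)=\{\alpha_s\}$ for $s\in S$
  \cite[Section 5.6]{humphreys}.
\item[(b)] If $v\leq_R w$, then $N(v)\subseteq N(w)$
  \cite[Sections 3.1 and 4.4]{BB}.
\item[(c)] If $W$ is irreducible and the form is positive semidefinite,
  then $W$ is finite or an affine Weyl group
  \cite[Sections 6.4 and 6.5]{humphreys}.
\end{itemize}
We call $W$ {\em indefinite} if the form is not positive semidefinite.

\section{Affine groups}\label{se:affine}
\begin{theorem}\label{th:affine}
If $W$ is affine, then all its antichains are finite.
\end{theorem}
\begin{proof}
Take the product of the usual Euclidean realisations of the components of
$W$ \cite[Chapters 1 and 4]{humphreys}. This makes $W$ a reflection group
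on a Euclidean space, whose reflecting hyperplanes fall into finitely
many parallel classes. Fix a point $p$ in the open fundamental chamber,
and let $L(w)$ be the set of reflecting hyperplanes separating $p$ from
$wp$. Then $|L(w)|=\ell(w)$ \cite[Sections 1.7 and 4.5]{humphreys}. Hence
$\ell(v^{-1}w)$ counts the hyperplanes separating $vp$ from $wp$, which
form the symmetric difference of $L(v)$ and $L(w)$. In particular,
$L(v)\subseteq L(w)$ implies $v\leq_R w$.

Each reflecting hyperplane has a unique equation
$\langle x-p,n\rangle=c$ with $n$ a unit vector and $c>0$, and only
finitely many vectors $n$ occur. The hyperplane belongs to $L(w)$ if and
only if $c<\langle wp-p,n\rangle$. Let $L_n(w)$ consist of the members of
$L(w)$ with normal $n$. For fixed $n$, the finite sets $L_n(w)$,
$w\in W$, are thus totally ordered by inclusion.

Let $w_1,w_2,\dots$ be distinct elements of $W$. Every infinite sequence
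of natural numbers has an infinite weakly increasing subsequence. Passing
to a subsequence once for each $n$, we may therefore assume that
$|L_n(w_i)|$ is weakly increasing in $i$ for all $n$. Then
$L(w_1)\subseteq L(w_2)$, so $w_1\leq_R w_2$.
\end{proof}

\section{Indefinite groups}\label{se:indef}
By (c), an infinite group that is not affine has an indefinite
irreducible component. The length function of a component is the
restriction of $\ell$, so an antichain in the component is an antichain
in the whole group. Theorem \ref{th:main} is therefore a consequence of
Theorem \ref{th:affine} and the following result.

\begin{theorem}\label{th:indef}
If $W$ is irreducible and indefinite, then $W$ contains an infinite
antichain.
\end{theorem}

The antichain will come from three roots $\gamma$, $\alpha_s$ and
$\alpha_t$. Call $(\gamma,s,t)$ an {\em obtuse triple} if
$\gamma\in\Phi^+$, the generators $s,t\in S$ are neighbours, and
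\[
(\gamma\mid\alpha_s)\leq-1,\qquad(\gamma\mid\alpha_t)\leq0.
\]

\begin{lemma}\label{le:antichain}
Let $(\gamma,s,t)$ be an obtuse triple and put $g=r_\gamma s$. Then the
elements $g^kt$, $k\in\Z$, are distinct and pairwise incomparable.
\end{lemma}
\begin{proof}
We first show that $\hgt(g^k\alpha_t)>1$ for all $k\neq0$. Let
\[
K=\{\alpha_t+a\alpha_s+b\gamma\mid a,b\geq0\}.
\]
The vector $\alpha_s+\gamma$ has negative product with $\alpha_t$. Its
product with each of $\alpha_s$ and $\gamma$ is
$1+(\gamma\mid\alpha_s)\leq0$. Hence
\begin{equation}\label{eq:cone}
(x\mid\alpha_s)+(x\mid\gamma)<0\qquad\text{for all }x\in K.
\end{equation}
Let $\beta_0,\beta_1,\dots$ alternate between $\alpha_s$ and $\gamma$,
starting with either one, and define
\[
x_0=\alpha_t,\qquad
x_{i+1}=r_{\beta_i}(x_i)=x_i-2(x_i\mid\beta_i)\beta_i.
\]
Suppose that $x_i\in K$ and $(x_i\mid\beta_i)\leq0$, as is true for
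$i=0$. Then $x_{i+1}\in K$ and
$(x_{i+1}\mid\beta_i)=-(x_i\mid\beta_i)\geq0$, so \eqref{eq:cone} gives
$(x_{i+1}\mid\beta_{i+1})<0$. By induction this holds for all $i$, and
therefore
\[
1=\hgt(x_0)\leq\hgt(x_1)<\hgt(x_2)<\hgt(x_3)<\cdots.
\]
Since $g^k\alpha_t=x_{2|k|}$ for one of the two choices of $\beta_0$, the
claim follows.

Thus $g^k\alpha_t$ is always a positive root, and it equals $\alpha_t$
only for $k=0$. By (a), the root
\[
(g^kt)^{-1}g^j\alpha_t=t\,(g^{j-k}\alpha_t)
\]
is negative if and only if $j=k$. In other words, $g^j\alpha_t$ lies in
$N(g^jt)$ but not in $N(g^kt)$ for any $k\neq j$. By (b),
$g^jt\not\leq_R g^kt$ whenever $j\neq k$.
\end{proof}

To find an obtuse triple, we need roots whose product with a simple root
is large in absolute value.

\begin{lemma}\label{le:unbounded}
If $W$ is irreducible and indefinite, then for some $s\in S$ the numbers
$(\beta\mid\alpha_s)$, $\beta\in\Phi^+$, are unbounded.
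\end{lemma}
\begin{proof}
Let $G$ be the Gram matrix of the basis $\{\alpha_s\}$ and let
$\lambda<0$ be its least eigenvalue. The symmetric matrix $I-G$ is
irreducible with nonnegative entries. By the Perron--Frobenius theorem,
its greatest eigenvalue $1-\lambda$ has an eigenvector $(c_s)_{s\in S}$
with all $c_s>0$. Scale it so that $\sum c_s=1$, and put
$\delta=\sum c_s\alpha_s$. There is then an $\varepsilon>0$ such that
$(\alpha_s\mid\delta)=\lambda c_s\leq-\varepsilon$ for all $s$. For every
$\beta\in\Phi^+$ we obtain
\begin{equation}\label{eq:height}
\min_{s\in S}\,(\beta\mid\alpha_s)\leq(\beta\mid\delta)
\leq-\varepsilon\hgt(\beta).
\end{equation}
If $s$ attains the minimum, then
$\hgt(s\beta)\geq(1+2\varepsilon)\hgt(\beta)$. Repeating this step gives
positive roots of arbitrarily large height. The lemma now follows from
\eqref{eq:height}, because $S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:indef}]
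The form is positive semidefinite in rank at most $2$, so $|S|\geq3$.
Take $s$ as in Lemma \ref{le:unbounded} and let $t$ be a neighbour of
$s$. By Lemma \ref{le:antichain}, it is enough to exhibit an obtuse
triple.

Suppose first that $m(s,t)=\infty$. By irreducibility, some third
generator $u$ is a neighbour of $t$ or of $s$. Then $(\alpha_s,t,u)$ or
$(\alpha_t,s,u)$, respectively, is obtuse.

Otherwise, the dihedral group $D=\langle s,t\rangle$ is finite. Choose
$C>0$ such that every root $d\alpha_s$ with $d\in D$ has the form
$a\alpha_s+b\alpha_t$ with $|a|+|b|\leq C$. By (a), all but finitely many
positive roots $\beta$ satisfy $D\beta\subseteq\Phi^+$. Our choice of $s$
allows us to pick one of them with $|(\beta\mid\alpha_s)|\geq C$. Let
$\gamma=d\beta$ have least height in the orbit $D\beta$. Then
$\gamma\in\Phi^+$. Neither $s$ nor $t$ lowers its height, so
$(\gamma\mid\alpha_s)\leq0$ and $(\gamma\mid\alpha_t)\leq0$. Moreover,
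\[
C\leq|(\beta\mid\alpha_s)|=|(\gamma\mid d\alpha_s)|
\leq C\max\bigl\{|(\gamma\mid\alpha_s)|,\,|(\gamma\mid\alpha_t)|\bigr\}.
\]
Hence one of $(\gamma\mid\alpha_s)$ and $(\gamma\mid\alpha_t)$ is at most
$-1$, and $(\gamma,s,t)$ or $(\gamma,t,s)$ is obtuse.
\end{proof}

\begin{remark}
The group treated by computer in \cite{hultman} has as its diagram a path
$s_1,\dots,s_5$ with labels $5,3,3,3$. Write $\alpha_i=\alpha_{s_i}$ and
$\tau=(1+\sqrt5)/2$. Applying $s_4$ to the highest root of the subsystem
of type $H_4$ gives the root
\[
\gamma=(3\tau+2)\alpha_1+(4\tau+2)\alpha_2+(3\tau+1)\alpha_3
+(\tau+1)\alpha_4.
\]
It satisfies $(\gamma\mid\alpha_5)=-(\tau+1)/2<-1$ and
$(\gamma\mid\alpha_4)=(1-\tau)/2<0$. By Lemma \ref{le:antichain},
$\{(r_\gamma s_5)^ks_4\mid k\in\Z\}$ is an infinite antichain.
\end{remark}

\end{document}
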